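# The exact linear programming bounds for even unimodular lattices and doubly-even self-dual codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic linear programming bounds for the minimal norm of an even unimodular lattice of rank $n$ and for the minimum distance of a doubly-even self-dual binary code of length $n$. They are $(\delta_L+o(1))n$ and $(\delta_C+o(1))n$, where $\delta_L\approx0.083309$ and $\delta_C\approx0.16460$. This lowers the leading constants of Rains (2003) and Krasikov–Litsyn (2000), and shows that these linear programs cannot lower them further.

## 1. Introduction

### Previous results

Let $\mu$ be the minimal norm of an even unimodular lattice of rank $n$. Let $d$ be the minimum distance of a doubly-even self-dual binary code of length $n$. The classical bounds are $\mu\le2\lfloor n/24\rfloor+2$ and $d\le4\lfloor n/24\rfloor+4$; see [MS, MOS].

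Krasikov and Litsyn [KL1, KL2] lowered the constant for codes to $(1-5^{-1/4})/2$. Rains [R] reproved this and obtained the analogous bound for lattices. He also showed that using any fixed number of further relations in his method gains only $O(\sqrt n)$. This left open whether the constants can be lowered at all, and how far linear programming can go.

The generic linear programs, which ignore evenness, were solved asymptotically in 2026: by OpenAI [O] for sphere packings and by Salmon [S1, S2] for codes. For our two problems they give weaker bounds. To my knowledge, [KL2] and [R] have remained the best known.

| | $\limsup\mu/n$ | $\limsup d/n$ |
|---|---|---|
| Generic linear programs [O, S1] | $1/\pi^2\approx0.1013$ | $\frac12-\frac1\pi\approx0.1817$ |
| Classical bounds | $1/12\approx0.083333$ | $1/6\approx0.16667$ |
| Best previous bounds [R, KL2] | $0.083321$ | $0.16563$ |
| **This paper** | $\mathbf{0.083309}$ | $\mathbf{0.16460}$ |

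### The linear programs

Our starting point is an idea that Auel, Engel, Kedlaya and Shaikh [AEKS, Proposition 3.1] use for pointless K3 surfaces. They impose the Cohn–Elkies sign condition [CE] only at the norms that an even lattice can have. This improves on generic packing bounds in small rank. We determine the exact strength of this idea for unimodular lattices of large rank, where both sign conditions can be made discrete. The same discreteness is implicit in [MOS, R].

Let $g$ be a radial Schwartz function with $\hat g(0)>g(0)$, and suppose that $g(x)\le0\le\hat g(x)$ whenever $|x|^2\in\{2m,2m+2,\dots\}$. Poisson summation then excludes $\mu\ge2m$. We work with the dual program.

For $4\mid k$, let $m(k)$ be the largest $m$ for which there is a modular form of weight $k$ for $SL_2(\mathbb Z)$ of the shape
$$f(\tau)=1+\sum_{j\ge m}a_je^{2\pi ij\tau},\qquad a_j\ge0 .$$
Theta series show that $\mu\le2m(n/2)$. Every such $f$ satisfies the same radial summation formula as a theta series [CT], so no test function $g$ proves a better bound.

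For $8\mid n$, let $d(n)$ be the largest $d$ for which there is a form
$$W(X,Y)=X^n+\sum_{j\ge d}A_jX^{n-j}Y^j,\qquad A_j\ge0,$$
invariant under the group $\mathcal G$ generated by $(X,Y)\mapsto(X,iY)$ and $(X,Y)\mapsto(X+Y,X-Y)/\sqrt2$. The weight enumerator of a doubly-even self-dual code is such a form.

### New results

Write $w=x+iy$ and $Q_L=\{0<x<\frac12,\ y>0,\ |w|<1\}$. Let $U$ be the finite-energy harmonic function on $Q_L$ with
$$U=0\ \text{ on }y=0,\qquad U_x=0\ \text{ on }x=0,\tfrac12,\qquad xU_x+yU_y=\tfrac12\ \text{ on }|w|=1 .$$

**Theorem A.** *Put $\delta_L=U_y(0)/2\pi$. Then $m(k)/k\to\delta_L$, and*
$$0.083308<\delta_L<0.083310 .$$
*In particular, every even unimodular lattice of sufficiently large rank $n$ has $\mu<0.08331\,n$.*

**Theorem B.** *We have $d(n)/n\to\delta_C$, where*
$$\delta_C=\frac{(27/4)^{1/4}}{2\pi}\int_0^{\pi/3}\Big(\sqrt{1+\sec\theta}-1\Big)\sqrt{1+\frac{(4\cos^2\theta-1)^{3/2}}{3\sqrt3\,\cos\theta}}\;d\theta .$$
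*In particular, doubly-even self-dual codes satisfy $d\le(\delta_C+o(1))n$.*

Numerical quadrature gives $\delta_C\approx0.16460$. We also prove $\delta_C<0.1654$ without quadrature. The lower bounds on $m(k)$ and $d(n)$ produce feasible solutions, not actual lattices or codes. Odd lattices and singly-even codes are not treated.

Each theorem uses one harmonic function twice. For the upper bound, its gradient defines a change of variables to which the maximum principle applies. This forces a feasible solution to follow the Eisenstein series, or the binomial distribution, beyond the point where its gap allows. Comparison with the binomial distribution goes back to [KL1].

For the lower bound, the same function shows that every linear relation among the coefficients has exponentially little mass at low indices. This adapts the mass concentration strategy of [O, S1] from a single involution to the whole symmetry group.

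## 2. Tools

We use two circular quadrilaterals: $Q_L$, and a domain $Q_C$ defined in §4. Each has one *Dirichlet side*, on which the potential vanishes. We call the other three sides *mirror sides*.

**Lemma 1.** *Let $F$ be upper semicontinuous on the closed quadrilateral and subharmonic inside. Suppose its even reflection across each open mirror side is subharmonic. Then $F$ attains its maximum on the Dirichlet side.*

*Proof.* Map conformally to a half-disc, sending the mirror sides to the diameter, and reflect. The two corners inside the diameter are removable because $F$ is bounded above. Now apply the maximum principle in the disc. ∎

**Lemma 2.** *Let $I$ be finite or countable, let $I_0\subset I$ be finite, and let $S$ be a finite-dimensional subspace of the real space $c_0(I)$. Suppose every $\beta\in\ell^1(I)$ annihilating $S$ satisfies $\sum_{I_0}|\beta_j|\le\frac14\|\beta\|_1$. Then any prescribed values $t_j\in[-2,2]$, $j\in I_0$, are taken by some $t\in S$ with $|t_j|\le1$ for all $j\notin I_0$.*

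*Proof.* The restriction $S\to\mathbb R^{I_0}$ is onto, since no nonzero annihilator is supported in $I_0$. Let $S_0$ be its kernel, and choose $t\in S$ with the prescribed values.

Any $\beta'\in\ell^1(I\setminus I_0)$ annihilating $S_0$ extends to an annihilator $\beta$ of $S$. Hence
$$|\langle\beta',t\rangle|\le2\sum_{I_0}|\beta_j|\le\tfrac23\|\beta'\|_1 .$$
By Hahn–Banach, $t$ has distance at most $2/3$ from $S_0$ in $c_0(I\setminus I_0)$. Subtract a nearest element of $S_0$. ∎

For $0\le a<1$ and $|q|\le1$, put
$$g_a(q)=\log\left|\frac{q+a}{1+aq}\right| .$$
Then $g_a(q)\le g_a(|q|)$, and the radial derivative of $g_a$ on $|q|=1$ is $(1-a^2)/|q+a|^2$. For $0<q\le1$, differentiation gives
$$qg_a'(q)=1-B_a(q),\qquad B_a(q)=\frac a{q+a}+\frac{aq}{1+aq},\qquad0\le-qB_a'(q)\le B_a(q).\tag{1}$$

## 3. Lattices

### 3.1 The potential

Put $\rho=e^{\pi i/3}$, $\sigma(w)=1/\bar w$ and $\varphi=U_x-iU_y$. The function $\varphi$ is holomorphic.

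The solution $U$ exists and is unique by Dirichlet's principle. By reflection it is analytic across the open sides and at the two real corners. At a corner $c\in\{i,\rho\}$, the function $U-\log|w-\bar c|$ has zero normal derivative on both adjacent sides. In the coordinate $\zeta=(w-c)/(w-\bar c)$, the corner is a sector of angle $\alpha\in\{\pi/2,2\pi/3\}$. So this function is the real part of a power series in $\zeta^{\pi/\alpha}$. In particular, $U\in C^1(\overline{Q_L})$.

**Lemma 3.** *On $\overline{Q_L}$ we have $0\le U_x\le\frac14$ and $\frac38\le U_y\le\frac1{\sqrt3}$. Hence $0\le U\le y/\sqrt3$.*

*Proof.* The harmonic function $v=U_x$ vanishes on the three straight sides. Differentiating $xU_x+yU_y=\frac12$ along the arc gives
$$\frac{x/2-v}{y}=2xy\,v_x+(y^2-x^2)v_y .$$
The vector $(2xy,y^2-x^2)$ has outward normal component $y>0$. At a negative minimum of $v$ on the arc, the left side would be positive and the right side nonpositive. At a positive maximum the right side is nonnegative, so $v\le x/2\le\frac14$.

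It follows that $U_y=(\frac12-xv)/y\in[\frac38,\frac1{\sqrt3}]$ on the arc. Since $U_y$ reflects evenly across the straight sides, its extrema occur on the arc. ∎

On $R=\{x\ge0,\ y>0,\ |w|\ge1,\ |w-1|\ge1\}$, define
$$\widetilde U(w)=U(\sigma w)+\log|w| .$$
Then $\widetilde U_x(w)=N(\sigma w)$, where $N=\operatorname{Re}(w-w^2\varphi)$ is harmonic on $Q_L$. On the sides $x=0$, $y=0$, $x=\frac12$ and $|w|=1$, it equals $0$, $x$, $\frac12-yU_y$ and $U_x$ respectively. All four are nonnegative by Lemma 3. Therefore
$$\widetilde U_x\ge0\quad\text{on }R.\tag{2}$$

Extend $U$ by $\widetilde U$ to $\{0\le x\le\frac12,\ |w|\ge1\}$. Then extend it evenly and with period $1$ in $x$. The result is continuous and nonnegative on the upper half-plane, and harmonic off the *slits*
$$\{x\in\tfrac12+\mathbb Z,\ y\ge\sqrt3/2\}.$$
By (2), it is superharmonic across the slits. Also $U=\log y+o(1)$ as $y\to\infty$.

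In the coordinate $q=e^{2\pi iw}$, the Riesz representation theorem gives
$$U=-\int g_a(q)\,d\nu(a),\tag{3}$$
where $\nu$ is a positive measure on $[0,a_0]$ and $a_0=e^{-\pi\sqrt3}$. The flux through the arc of $Q_L$ is $\pi/12$. So $U_y$ has mean $\pi/6$ on the real axis, and $\nu$ has mass $1/12$.

Let $u(y)=U(iy)$. By (1) and (3), we have $U(x+iy)\ge u(y)$ and $0\le-u''\le2\pi(\frac\pi6-u')$. Since $u'(1)=\frac12$, we get $u'\ge\frac12$ on $[0,1]$. Since $2\pi(\frac\pi6-\frac12)<\frac14$, it follows that
$$u''+(u')^2>0\quad\text{on }[0,1].\tag{4}$$

### 3.2 The upper bound

Put $t_*=1/u'(0)=1/(2\pi\delta_L)$, so that $1<t_*\le2$.

**Proposition 4.** *For each $t_2\in(1,t_*)$ there is $\kappa>0$ such that every modular form $h$ of any weight $k$, with real coefficients, satisfies*
$$\max_{1\le t\le t_2}t^k|h(it)|\le e^{-\kappa k}\max_{\sqrt3\le\operatorname{Im}\tau\le8/3}(\operatorname{Im}\tau)^k|h(\tau)| .$$

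*Proof.* On $\overline{Q_L}$ define
$$\tau(w)=-w+\frac1{\varphi(w)},\qquad F=\log|h(\tau(w))|-k\big(U+\log|\varphi|\big).$$
Lemma 3 gives $\varphi\ne0$ and $U_y(1-yU_y)>\frac1{16}\ge yU_x^2$. Hence $\operatorname{Im}\tau>0$, and $F$ is well defined and subharmonic.

Reflections in the vertical sides replace $\tau$ by $-\bar\tau$ or $-1-\bar\tau$, so they preserve $F$. Near the arc we have $U(\sigma w)=U(w)-\log|w|$. Differentiating this gives
$$\overline{\varphi(\sigma w)}=w-w^2\varphi(w)=w\,\varphi(w)\,\tau(w),\qquad\tau(\sigma w)=1/\overline{\tau(w)} .$$
Thus $\sigma$ increases $U+\log|\varphi|$ by $\log|\tau|$. Since $|h(1/\bar\tau)|=|\tau|^k|h(\tau)|$, this reflection also preserves $F$. So Lemma 1 applies.

On the Dirichlet side, $\operatorname{Im}\tau=1/U_y\in[\sqrt3,\frac83]$ and $e^F=(\operatorname{Im}\tau)^k|h(\tau)|$.

At $w=iy$ we have $\tau=it$, where $t=1/u'(y)-y$ runs from $t_*$ at $y=0$ to $1$ at $y=1$. There
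$$t^k|h(it)|=e^{F+k\chi(y)},\qquad\chi=u+\log(1-yu').$$
Now $\chi(0)=0$, and by (4),
$$\chi'=-\frac{y\,(u''+(u')^2)}{1-yu'}<0\qquad(0<y\le1).$$
Every $t\in[1,t_2]$ is attained at some $y$ bounded away from $0$. The proposition follows. ∎

Suppose that $\delta_L<\delta<1/(2\pi)$ and that $m(k)\ge\delta k$ for infinitely many $k$. Let $f$ be the corresponding forms. Put $t_1=1/(2\pi\delta)$, fix $t_2\in(t_1,t_*)$, and set
$$s(t)=t^k(f(it)-1),\qquad M=\max_{t\ge1}s(t).$$
Positivity and the gap show that $s(t)/(te^{-2\pi\delta t})^k$ is nonincreasing. Hence $M$ is attained in $[1,t_1]$, and
$$s(t_2)/s(t_1)\to0.\tag{5}$$

The Eisenstein series is $E_k(\tau)=1+\sum_{c\ge1,\,(c,d)=1}(c\tau+d)^{-k}$. Each ratio $\operatorname{Im}\tau/|c\tau+d|$ is at most $1$. Comparison with $k=4$ therefore gives
$$(\operatorname{Im}\tau)^k|E_k(\tau)-1|\le C\qquad(1\le\operatorname{Im}\tau\le\tfrac83),$$
with $C$ absolute. Also $t^k(E_k(it)-1)\to1$ uniformly on $[1,t_2]$, since only the term $(c,d)=(1,0)$ survives.

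Apply Proposition 4 to $h=f-E_k$. It gives
$$|s(t)-1|\le e^{-\kappa k}(M+C)+o(1)\qquad(1\le t\le t_2).$$
Evaluating where $s=M$ shows that $M$ is bounded. So $s\to1$ uniformly on $[1,t_2]$, contradicting (5). Hence $\limsup m(k)/k\le\delta_L$.

### 3.3 The lower bound

We will perturb $U$ by the Green function with poles at the tips of the slits,
$$G(w)=-g_{a_0}(e^{2\pi iw})=\sum_{j\in\mathbb Z}\log\left|\frac{w-\bar\rho-j}{w-\rho-j}\right| .$$

**Lemma 5.** *Let $w=\frac12+iy$ with $y>\sqrt3/2$, and let $\gamma\in SL_2(\mathbb Z)$ have bottom row $(c,d)$ with $c\ge1$. Then*
$$U(w)\le U(\gamma w)+\log|cw+d|\qquad\text{and}\qquad G(\gamma w)<G(w).$$

*Proof.* Lemma 3 gives $U(\sigma w)\le y/(\sqrt3|w|^2)\le\frac12<\log\sqrt3$. Hence
$$U(w)\le\log(\sqrt3|w|)\le\log2y.\tag{6}$$
This proves the first inequality when $c\ge2$.

When $c=1$, its right side is $\widetilde U(w+l)$, where $l=|d+\frac12|-\frac12$. For $l=0$ we have equality. For $y\ge1$ we apply (2).

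In the remaining case, $l\ge1$ and $t=|w|^2\in[1,\frac54]$. Since $|w+l|^2\ge t+2$, it suffices to show that $t\log(1+2/t)\ge2y/\sqrt3$. The right side is at most $(2t+1)/3$. The left side is concave and exceeds $(2t+1)/3$ at both endpoints. This proves the first inequality.

For the second, suppose first that $c=1$ and $l=0$. Then $G(\gamma w)=G(\sigma w)$. Each summand of $G$ is a decreasing function of the hyperbolic distance to a point $\rho+j$. These points lie on the mirror of $\sigma$ or on the same side of it as $w$, and some lie strictly on that side. Hence $G(\sigma w)<G(w)$.

In all other cases $\operatorname{Im}\gamma w\le\frac13$, and so
$$G(\gamma w)\le\log\frac{1+a_0}{e^{-2\pi/3}-a_0}<3<\pi\sqrt3\le G(w).\qquad∎$$

**Proposition 6.** *Fix $\varepsilon>0$ and let $k$ be sufficiently large in terms of $\varepsilon$. Suppose that $\sum_{j\ge1}|\beta_j|=1$, with $\beta_j$ real, and that $\sum\beta_jc_jj^{1-k}=0$ for every cusp form $\sum c_je^{2\pi ij\tau}$ of weight $k$. Then $P(w)=\sum\beta_je^{2\pi ijw}$ satisfies*
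$$|P|\le e^{-kU_\varepsilon},\qquad\text{where }U_\varepsilon=U-\varepsilon G .$$

*Proof.* The Poincaré series $\sum_{\gamma\in\Gamma_\infty\backslash SL_2(\mathbb Z)}P(\gamma w)(cw+d)^{-k}$ converges absolutely to a cusp form. By Petersson's formula [I, Chapter 3], its inner product with a cusp form is a constant multiple of $\sum\beta_j\bar c_jj^{1-k}$. So the series vanishes, and
$$|P(w)|\le\sum_{c\ge1,\ (c,d)=1}|P(\gamma w)|\,|cw+d|^{-k}.\tag{7}$$

Suppose that $M=\sup|P|e^{kU_\varepsilon}>1$. The function $|P|e^{kU_\varepsilon}$ is at most $1$ on the real axis and tends to $0$ at $\rho$ and at $i\infty$. Its logarithm is subharmonic off the slits. So $M$ is attained at some $w=\frac12+iy$ on a slit.

We have $|P(w)|\le e^{-2\pi y}$. Hence $U_\varepsilon(w)>0$, which keeps $w$ outside a neighbourhood of $\rho$ depending only on $\varepsilon$. By (6), also $y\le k^2$ for large $k$.

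Choose $y_\varepsilon$ so that $U_\varepsilon\le\log y-\varepsilon$ on the slit for $y\ge y_\varepsilon$. If $y\ge y_\varepsilon$, then (7) gives
$$M\le e^{-\varepsilon k}\sum\Big(\frac y{|cw+d|}\Big)^4=O(ye^{-\varepsilon k})=O(k^2e^{-\varepsilon k}),$$
a contradiction.

Otherwise $w$ lies in a compact part of the slit that depends only on $\varepsilon$ and avoids $\rho$. Now (7) gives
$$1\le\sum r_\gamma(w)^k,\qquad r_\gamma(w)=\frac{e^{U_\varepsilon(w)-U_\varepsilon(\gamma w)}}{|cw+d|}.$$
By Lemma 5, the continuous functions $r_\gamma$ satisfy $r_\gamma<1$ and $r_\gamma\le e^{U(w)}/|cw+d|$. So the sum tends to $0$ uniformly on this compact set, again a contradiction. ∎

Let $0<\delta<\delta_L$. Since $u'(0)=2\pi\delta_L$, we can fix $y\in(0,\frac12)$ with $u(y)>2\pi\delta y$. Cauchy's estimate and Proposition 6 give
$$|\beta_j|\le\exp\Big(2\pi jy-ku(y)+k\varepsilon\max_xG(x+iy)\Big).$$
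For small fixed $\varepsilon$, it follows that $\sum_{j\le\delta k}|\beta_j|\to0$, uniformly over all $\beta$ in the proposition.

Write $E_k=1+C_k\sum\sigma_{k-1}(j)e^{2\pi ij\tau}$, where $C_k>0$ because $4\mid k$. Let $S$ be the space of sequences $c_j/(C_kj^{k-1})$ coming from real cusp forms. By Hecke's bound $c_j=O(j^{k/2})$, it lies in $c_0$.

Since $1\le\sigma_{k-1}(j)/j^{k-1}\le2$, Lemma 2 provides a cusp form $h$ with
$$c_j=-C_k\sigma_{k-1}(j)\quad(j\le\delta k),\qquad|c_j|\le C_kj^{k-1}\quad(j>\delta k).$$
The form $E_k+h$ shows that $m(k)>\delta k$ for all large $k$. Hence $m(k)/k\to\delta_L$.

### 3.4 The value of $\delta_L$

Let $\nu_l=\int a^l\,d\nu$, so that $\nu_l\le a_0^{l-1}\nu_1$. Here $a_0<0.00434$. By (3),
$$\delta_L=\frac1{12}-2\int\frac{a\,d\nu}{1+a},\qquad\psi(x):=U_y(x)-\frac\pi6=4\pi\sum_{l\ge1}(-1)^l\nu_l\cos2\pi lx\tag{8}$$
for real $x$. The equation $u'(1)=\frac12$ says that $\int B_a(e^{-2\pi})\,d\nu=\frac1{12}-\frac1{4\pi}$. Hence
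$$\nu_1\le(e^{-2\pi}+a_0)\Big(\frac1{12}-\frac1{4\pi}\Big)<2.4\cdot10^{-5}.$$
This gives $|\psi|<3.1\cdot10^{-4}$ and $|\psi'|<2\cdot10^{-3}$.

Take $h=\Delta$, the discriminant form, in the proof of Proposition 4. Then $F$ is harmonic and symmetric across the mirror sides. So the differential
$$\omega=\tfrac16\,\partial F=\Big(\frac{\pi i}6E_2(\tau)+\varphi\Big)d\tau$$
is real along those sides. The same is true of $J(\tau)$, where $J=q^{-1}+196884q+\cdots$ is the modular invariant minus $744$. The singularity of $\omega$ at $\rho$ is integrable. By Cauchy's theorem, the integral of $J(\tau)\omega$ along the Dirichlet side is real.

Put $z(x)=x+i/U_y(x)$. By the symmetry $x\mapsto-x$, the last statement says that
$$\int_{-1/2}^{1/2}J(z)\Big(\frac\pi6E_2(z)-U_y\Big)z'\,dx=0 .$$
The constant terms of $JE_2$ and $J$ are $-24$ and $0$. Therefore
$$\int_{-1/2}^{1/2}J(z)\,z'\,\psi\,dx=-4\pi.\tag{9}$$

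Our bounds on $\psi$ give
$$|2\pi/U_y-12|<0.0072,\qquad|z'-1|<0.0074,\qquad|e^{2\pi iz}J(z)-1|<10^{-5}.$$
Thus $J(z)z'=e^{12-2\pi ix}(1+\eta(x))$ with $|\eta|<0.015$. By (8), $\int e^{-2\pi ix}\psi\,dx=-2\pi\nu_1$ and $\int|\psi|\,dx\le8\nu_1/(1-a_0)$. So (9) yields
$$\frac{2e^{-12}}{1.02}\le\nu_1\le\frac{2e^{-12}}{0.98}.$$
Substituting in (8) gives $0.0833082<\delta_L<0.0833094$. This proves Theorem A. ∎

## 4. Codes

### 4.1 The potential

We reuse the letters $\sigma,\varphi,\nu,a_0,G,J$ for the analogous objects. Let
$$Q_C=\{0<\arg w<\tfrac\pi4,\ |w|<1,\ |1+w|>\sqrt2\},\qquad\sigma(w)=\frac{1-\bar w}{1+\bar w}.$$
The map $\sigma$ is reflection in the circle $|1+w|=\sqrt2$. The vertices of $Q_C$ are
$$r_0=\sqrt2-1,\qquad1,\qquad e^{\pi i/4},\qquad p=\tfrac12(\sqrt3-1)(1+i).$$

Let $V$ be the finite-energy harmonic function on $Q_C$ such that:

- $V=0$ on $|w|=1$;
- $V$ has zero normal derivative on the two straight sides;
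- $V-\frac12\log|1+w|$ has zero normal derivative on the inner arc.

As in §3.1, $V\in C^1(\overline{Q_C})$. At a corner $c\in\{r_0,p\}$ one now subtracts $\log|w+1/\bar c|$, and the angles are again $\pi/2$ and $2\pi/3$.

Put $\varphi=V_x-iV_y$. For now define $\delta_C=V_x(1)$. We evaluate it in §4.4.

On the Riemann sphere, $0,\infty,\pm1,\pm i$ are the vertices of an octahedron. The triangle $T$ with vertices $0,r_0,p$ is a chamber of its reflection group. The set $\overline{Q_C}$ is the union of two chambers: $\sigma T$, with vertices $1,r_0,p$, and its image under the reflection $\sigma'$ in the side $(1,p)$.

Extend $V$ to $T$ by
$$V(w)=V(\sigma w)+\log\frac{|1+w|}{\sqrt2}.\tag{10}$$
Then extend it to the closed unit disc by invariance under $w\mapsto iw$ and $w\mapsto\bar w$. The result is continuous, and harmonic off the *star* $\bigcup_l i^l[0,p]$.

**Lemma 7.** *There is a positive measure $\nu$ of mass $1/24$ on $[0,a_0]$, where $a_0=|p|^4=7-4\sqrt3$, such that*
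$$V(w)=\int g_a(w^4)\,d\nu(a).$$

*Proof.* Put $\Phi=V-\frac12\log(1+|w|^2)$. Equation (10) says that $\Phi=\Phi\circ\sigma$ on $T$. On $Q_C$, the function $\Phi$ has constant negative spherical Laplacian and zero normal derivative on the mirror sides. It equals $-\frac12\log2$ on the Dirichlet side. Lemma 1, applied to $-\Phi$, gives $\Phi\ge-\frac12\log2$.

Now $\Phi-\Phi\circ\sigma'$ is harmonic on $\sigma T$. It vanishes on the side $(1,p)$, is nonnegative on $(1,r_0)$, and has zero normal derivative on $(r_0,p)$. So it is nonnegative.

Consequently the normal derivative of $\Phi$ along $(1,p)$, pointing into $\sigma T$, is nonnegative. Applying $\sigma$, the normal derivative of $V$ along $(0,p)$, pointing into $T$, is nonnegative. Hence $V$ is subharmonic across the star, and the Riesz theorem gives the representation.

The flux through the inner arc is $\pi/24$. So the radial derivative of $V$ has mean $1/6$ on the unit circle, which gives the mass. ∎

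Put $\lambda(w)=w\varphi(w)$ and $t_0=1-1/\sqrt2$. On the unit circle $\lambda$ is real, and Lemma 7 gives
$$0<\lambda\le\frac{1+a_0}{6(1-a_0)}<t_0 .$$

For real $r\in[r_0,1]$, (1) gives $0\le r\lambda'\le4(\frac16-\lambda)$. The boundary condition gives $\lambda(r_0)=(2-\sqrt2)/4$. Therefore $r\lambda'<0.081<\frac18\le\lambda(1-\lambda)$, that is,
$$V''+(V')^2<0\quad\text{on }[r_0,1].\tag{11}$$

### 4.2 The upper bound

**Proposition 8.** *For each $t_2\in(\delta_C,t_0)$ there is $\kappa>0$ such that every real $\mathcal G$-invariant form $h$ of degree $n$ satisfies*
$$\max_{t_2\le t\le t_0}|h(1-t,t)|\le e^{-\kappa n}\max_{Y\in\mathbb C,\ |Y|\le t_0}|h(1-|Y|,Y)| .$$

*Proof.* On $\overline{Q_C}$ put
$$(X,Y)=(1-w\varphi,\ \varphi),\qquad F=\log|h(X,Y)|+nV .$$
Reflections in the straight sides replace $(X,Y)$ by $(\bar X,\bar Y)$ or $(\bar X,-i\bar Y)$. Differentiating (10) gives
$$\overline{(X,Y)(\sigma w)}=\frac{1+w}2\,(X+Y,\ X-Y)(w).$$
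By invariance of $h$ and (10), all three reflections preserve $F$. So Lemma 1 applies. On the Dirichlet side, $V=0$, $X=1-\lambda$ and $|Y|=\lambda<t_0$.

For real $w=r$, the ratio $t=Y/(X+Y)$ runs from $t_0$ at $r=r_0$ to $\delta_C$ at $r=1$. There
$$e^F=|h(1-t,t)|\,D(r)^n,\qquad D=e^V\big(1+(1-r)V'\big).$$
We have $D(1)=1$. By (11), $D'=(1-r)e^V(V''+(V')^2)<0$ for $r<1$. Every $t\in[t_2,t_0]$ is attained at some $r$ bounded away from $1$, and the proposition follows. ∎

Suppose that $\delta_C<t_2<\delta<t_0$ and that $d(n)\ge\delta n$ for infinitely many $n$. Let $W$ be the corresponding forms, and put
$$s(t)=2^{n/2}\big(W(1-t,t)-(1-t)^n\big),\qquad M=\max_{[0,t_0]}s .$$
The function $s(t)/(t^\delta(1-t)^{1-\delta})^n$ is nondecreasing. So $M$ is attained in $[\delta,t_0]$, and $s(t_2)/s(\delta)\to0$.

The form
$$E=X^n+Y^n+2^{-n/2}\sum_{l=0}^3(X+i^lY)^n$$
is $\mathcal G$-invariant. Let $h=2^{n/2}(W-E)$. Then $|h(1-|Y|,Y)|\le M+5$ for $|Y|\le t_0$, and $h(1-t,t)=s(t)-1+o(1)$ uniformly on $[t_2,t_0]$. Proposition 8 gives
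$$|s(t)-1|\le e^{-\kappa n}(M+5)+o(1)\qquad(t_2\le t\le t_0).$$
As before, $M$ is bounded and $s\to1$ uniformly on $[t_2,t_0]$. This is a contradiction. Hence $\limsup d(n)/n\le\delta_C$.

### 4.3 The lower bound

The group $\mathcal G$ is unitary of order $192$ [McS, Chapter 19]. Its monomial subgroup has index $3$. That subgroup is generated by $\operatorname{diag}(1,i)$, the swap $X\leftrightarrow Y$, and the scalar $e^{\pi i/4}$.

Let $I=\{0\le j\le n/2:4\mid j\}$. Let $S$ be the space of vectors $\big(h_j/\binom nj\big)_{j\in I}$ coming from real invariant forms $\sum h_jX^{n-j}Y^j$. Suppose that $\beta$ annihilates $S$ and $\|\beta\|_1=1$. Put
$$P(X,Y)=\tfrac12\sum_{j\in I}\beta_j\big(X^{n-j}Y^j+X^jY^{n-j}\big),\qquad P(w)=P(1,w).$$

In the $U(2)$-invariant inner product, the monomials are orthogonal with squared norms $\binom nj^{-1}$. So $P$ is orthogonal to all invariants, and its average over $\mathcal G$ is zero. Since the monomial subgroup fixes $P$, this says that
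$$P(X,Y)+2^{-n/2}P(X+Y,X-Y)+2^{-n/2}P(X-iY,X+iY)=0 .$$
On $[0,p]$ we have $-iw=\bar w$. Hence, by (10),
$$|P(w)|e^{-nV(w)}\le2\,|P(\sigma w)|e^{-nV(\sigma w)}\qquad(w\in[0,p]).\tag{12}$$

Let $G(w)=-g_{a_0}(w^4)$. We claim that $G(w)>G(\sigma w)$ on $[0,p)$. Place $0$ at $(0,0,1)$ and $1$ at $(1,0,0)$ on the unit sphere. Then $\sigma$ swaps the first and third coordinates, and
$$G(w)=-\sum_v\operatorname{sgn}(v_3)\log\|w-v\|,\qquad v\in\{(\pm1,\pm1,\pm1)/\sqrt3\}.$$
Therefore
$$G(w)-G(\sigma w)=2\sum_{v_1>0>v_3}\log\frac{\|w-v\|}{\|w-\sigma v\|}.$$
This is positive because $w$ and $\sigma v$ lie on the same side of the mirror. The claim follows.

Fix $\varepsilon>0$, and let $M$ be the maximum of $|P|e^{-n(V+\varepsilon G)}$ on the closed unit disc. Suppose that $M>1$. By the maximum principle and symmetry, $M$ is attained at some $w\in[0,p)$. Since $|P|\le1$, we have $V(w)+\varepsilon G(w)<0$. So $w$ avoids a neighbourhood of $p$ depending only on $\varepsilon$. By (12),
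$$M\le2Me^{-n\varepsilon(G(w)-G(\sigma w))},$$
which is impossible for large $n$. Thus $|P|\le e^{n(V+\varepsilon G)}$ for large $n$, uniformly in $\beta$.

Let $0<\delta<\delta_C$. Fix $r\in(|p|,1)$ with $V(r)<\delta\log r$. Lemma 7 gives $V(w)\le V(|w|)$, so Cauchy's estimate yields
$$|\beta_j|\le2r^{-j}\exp\Big(nV(r)+n\varepsilon\max_{|w|=r}G\Big).$$
For small fixed $\varepsilon$, we get $\sum_{j\le\delta n}|\beta_j|\to0$ uniformly in $\beta$.

Lemma 2 now provides an invariant form $h$ with $h_j=-\binom nj$ for all $j\le\delta n$ divisible by $4$, and $|h_j|\le\binom nj$ for all $j$. Here we use $h_j=h_{n-j}$. The form $W=E+2^{2-n/2}h$ shows that $d(n)>\delta n$ for all large $n$. Hence $d(n)/n\to\delta_C$.

### 4.4 The value of $\delta_C$

Klein's octahedral function
$$J(w)=\frac{(w^8+14w^4+1)^3}{108\,w^4(1-w^4)^4}$$
maps each chamber conformally onto a half-plane. It has $J(p)=0$, $J(r_0)=J(e^{\pi i/4})=1$ and $J(1)=\infty$. So it maps $Q_C$ onto $\mathbb C\setminus[0,\infty)$.

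Choose the branch with $\sqrt{J(r_0)}=1$. Then $\xi=\sqrt{1+\sqrt J}$ maps $Q_C$ onto a quadrant. The mirror sides go to the positive real axis, and the Dirichlet side goes to an imaginary half-axis.

Parametrize the inner arc by $w_t=-1+\sqrt2e^{it}$, $0\le t\le\pi/12$. The flux of $V$ through it is $dt/2$. The Green function of the quadrant gives
$$V(w)=\frac1{2\pi}\int_0^{\pi/12}\log\left|\frac{\xi(w)-\xi(w_t)}{\xi(w)+\xi(w_t)}\right|dt .$$
As $r\uparrow1$ we have $\xi(r)\sim(4/27)^{1/4}/(1-r)$. Hence
$$\delta_C=\frac{(27/4)^{1/4}}\pi\int_0^{\pi/12}\xi(w_t)\,dt .$$

On the arc, write $(1-w^2)/(2w)=e^{-i\theta}$ with $0\le\theta\le\pi/3$. If $\alpha=\arg w$, then $\theta=2\alpha-2t$ and $\cos\theta=\cos^2\alpha$. Substitution gives
$$J=\frac{(4\cos^2\theta-1)^3}{27\cos^2\theta},\qquad dt=\tfrac12\big(\sqrt{1+\sec\theta}-1\big)\,d\theta .$$
This is the formula in Theorem B. ∎

Finally, we check the strict improvement without quadrature. Let $\bar b$ be the mean of $b=a/(1+a)$ under the probability measure $24\nu$. Then $\delta_C=(1-2\bar b)/6$.

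Put $q=r_0^4=17-12\sqrt2$. The mean of $B_a(q)$ is $1-6\lambda(r_0)>0.1213$, and $aq/(1+aq)\le a_0q<0.0022$. The remaining term $a/(q+a)=b/(q+(1-q)b)$ is concave in $b$. Jensen's inequality therefore gives
$$\frac{\bar b}{q+(1-q)\bar b}>0.119 .$$
So $\bar b>0.0039$, and $\delta_C<0.1654<(1-5^{-1/4})/2$.
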